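\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\tp}{\widetilde\phi}
\newcommand{\uS}{\underline{S}}

\title{The exact modulus of continuity of Mandelbrot cascades}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Multiplicative cascades, critical temperature, integral test, law of the iterated logarithm}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for a gauge to be a modulus of continuity of a dyadic Mandelbrot cascade. A single test, stated in terms of the first ladder epoch of a random walk, governs the critical temperature and the whole high temperature phase, and it needs no moment assumption beyond the critical normalization. This sharpens the estimates of Barral, Kupiainen, Nikula, Saksman and Webb and removes their integrability hypotheses. For nonarithmetic weights with finite variance we also prove a law of the iterated logarithm, with explicit constant, for the lower envelope of the critical modulus.
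\end{abstract}

\maketitle

\section{Introduction}

Multiplicative cascades were proposed by Mandelbrot \cite{Man} as a model of intermittency and were given a rigorous theory by Kahane and Peyri\`ere \cite{KP}. They form a family of random measures $\mu_\beta$ on $[0,1]$, indexed by an inverse temperature $\beta$. Below the critical value, here $\beta=1$, they are limits of positive martingales. At $\beta=1$ the martingale tends to zero. Its renormalization was found by A\"id\'ekon and Shi \cite{AS}, and the resulting measure was considered in \cite{BRV}.

Barral, Kupiainen, Nikula, Saksman and Webb \cite{BKNSW} proved, under exponential moment assumptions, that
\begin{equation}\label{old}
\mu_1(I)\le C(\omega)\big(\log(1+1/|I|)\big)^{-\gamma}\quad\text{for all intervals } I
\end{equation}
when $\gamma<1/2$, and that this fails when $\gamma>1/2$. They also obtained an upper bound with a logarithmic correction for $\beta<1$. The behavior at $\mu_1$-typical points was later settled in \cite{BDK}. For critical Gaussian multiplicative chaos, \eqref{old} was proved in \cite{BKNSW2}. Recently Wong \cite{Wong} showed that the exponent $1/2$ cannot be exceeded there and found the limit law of the power variations, and Cai, Chen, Fang and Guo \cite{CCFG} proved an integral test for the Fourier coefficients.

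The results closest to ours concern the underlying branching random walk. Under a finite variance assumption, Hu \cite{Hu} gave integral tests for its minimal position and its additive martingale; see \cite{LZ} for a stable version. Mallein \cite{Mal} found the limit law of the lowest position reached after time $n$.

In this paper we determine the moduli of continuity of $\mu_\beta$ for all $0<\beta\le1$, assuming only the normalization that makes $\beta=1$ critical. In particular we decide exactly when \eqref{old} holds. The answer depends on the weights: the endpoint $\gamma=1/2$ fails whenever the variance is finite, while heavier tails allow any threshold between $1/2$ and $1$. The test requires a doubling condition on either the gauge or the law, and we show by an example that this condition cannot be omitted. We then find the exact lower envelope of the modulus of $\mu_1$. That last result is proved only for nonarithmetic weights with finite variance, and we leave the other cases open.

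\section{Definitions and Results}

Let $\xi$ be a real random variable with
\begin{equation}\label{norm}
\E e^\xi=\tfrac12\quad\text{and}\quad \E\,\xi e^\xi=0 .
\end{equation}
\emph{This is our only standing assumption.} Put $\sigma^2=2\E\,\xi^2e^\xi\in(0,\infty]$ and $\tp(s)=1+\log_2\E e^{s\xi}$. The function $\tp$ is strictly convex and decreasing on $[0,1]$, with $\tp(1)=\tp'(1-)=0$.

Attach independent copies $\xi_u$ of $\xi$ to the nonempty finite words $u$ in $\{0,1\}$. We write $|u|$ for the length of $u$, $u_j$ for its prefix of length $j$, $v\ge u$ if $u$ is a prefix of $v$, and $I_u$ for the dyadic interval coded by $u$. Set $X_u=\sum_{1\le j\le|u|}\xi_{u_j}$ and $\F_n=\sigma(\xi_u:|u|\le n)$.

Let $S$ be the random walk from $0$ whose step satisfies $\E F(S_1)=2\E[e^\xi F(-\xi)]$. It is centered with variance $\sigma^2$, and $\E e^{S_1}=2$. Define
\[
\tau=\min\{n\ge1:S_n\ge0\},\qquad a(n)=\Prob(\tau>n).
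\]
Let $R$ be the renewal function of the strict descending ladder heights of $S$, extended by $0$ to $(-\infty,0)$. When $\sigma^2<\infty$ we multiply $R$ by a constant so that $R(x)\sim x$. The cascade measures are given by the almost sure limits
\begin{align*}
\mu_\beta(I_u)&=\lim_{m\to\infty}2^{-m\tp(\beta)}\sum_{v\ge u,\,|v|=m}e^{\beta X_v}\qquad(0<\beta<1),\\
\mu_1(I_u)&=\lim_{m\to\infty}\sum_{v\ge u,\,|v|=m}R(-X_v)e^{X_v}.
\end{align*}
The first limit is nondegenerate by \cite{KP}. The second is the construction of Biggins and Kyprianou \cite{BK}, and we check in Section \ref{se:prelim} that \eqref{norm} suffices for it. When $\sigma^2<\infty$ it is the derivative martingale measure, and by \cite{AS} it is a deterministic multiple of the critical measure of \cite{BKNSW}. With $Y_\beta=\mu_\beta([0,1])\in(0,\infty)$ we have
\begin{equation}\label{scaling}
\mu_\beta(I_u)=2^{-n\tp(\beta)}e^{\beta X_u}Y^{(u)}_\beta\qquad(|u|=n),
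\end{equation}
where the $Y_\beta^{(u)}$ are copies of $Y_\beta$, independent of each other and of $\F_n$.

We study the modulus of continuity
\[
\omega_\beta(r)=\sup\{\mu_\beta(I): I\subset[0,1]\text{ an interval},\ |I|\le r\}.
\]
A positive nonincreasing sequence $h$ is called \emph{doubling} if $\sup_n h(n)/h(2n)<\infty$.

\begin{theorem}\label{th:test}
Let $0<\beta\le1$ and let $h:\N_0\to(0,\infty)$ be nonincreasing. Suppose that at least one of $h$ and $a$ is doubling. Then almost surely
\[
\limsup_{n\to\infty}\frac{\omega_\beta(2^{-n})}{2^{-n\tp(\beta)}h(n)^\beta}=
\begin{cases}0&\text{if }\ \E[1/h(\tau)]<\infty,\\ \infty&\text{if }\ \E[1/h(\tau)]=\infty.\end{cases}
\]
\end{theorem}

Thus every cascade is covered for doubling gauges. If $\tp$ is regularly varying at $1$ with index in $(1,2]$, then $a$ is doubling (Lemma \ref{le:tau}), and every monotone gauge is covered. The test can be made explicit.

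\begin{corollary}\label{co:explicit}
Let $0<\beta\le1$.
\begin{enumerate}
\item For $\gamma>0$, the bound
\[
\mu_\beta(I)\le C(\omega)|I|^{\tp(\beta)}\big(\log(1+1/|I|)\big)^{-\beta\gamma}\quad\text{for all intervals }I
\]
holds almost surely if $\int_0^1\tp(s)^{-\gamma}\,ds<\infty$, and fails almost surely otherwise.
\item If $\sigma^2<\infty$, then for every nonincreasing $h$ the upper limit in Theorem \ref{th:test} is $0$ or $\infty$ according as $\sum_n n^{-3/2}/h(n)$ converges or diverges.
\end{enumerate}
\end{corollary}

The integral in (1) always converges for $\gamma<1/2$ and diverges for $\gamma\ge1$. If $\E[e^\xi;\xi>x]\asymp x^{-\alpha}$ with $1<\alpha<2$, then $\tp(s)\asymp(1-s)^\alpha$ and the condition is $\gamma<1/\alpha$. If $\sigma^2<\infty$ and $L=\log(1/r)$, then
\[
L^{-1/2}\log L\,(\log\log L)^p
\]
is a modulus of continuity for $\mu_1$ if and only if $p>1$. When $\sigma^2<\infty$ and $\sqrt n\,h(n)$ increases to infinity, the divergent half of the test can also be deduced from \cite[Theorem 1.1]{Hu}.

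The next result gives the typical size and the lower envelope of $\omega_1$. It does not depend on the normalization of $\mu_1$.

\begin{theorem}\label{th:lil}
Suppose that $\sigma^2<\infty$ and that $\xi$ is not concentrated on $d\mathbb Z$ for any $d>0$. Put $c_*=\sqrt{2/(\pi\sigma^2)}$. Then
\begin{equation}\label{lil}
\liminf_{n\to\infty}\ \sqrt n\,(\log\log n)\,\frac{\omega_1(2^{-n})}{Y_1}=c_*\quad\text{almost surely}.
\end{equation}
Moreover, $\lim_{n\to\infty}\Prob\big(\sqrt n\,\omega_1(2^{-n})\le sY_1\big)=e^{-c_*/s}$ for every $s>0$.
\end{theorem}

The main assertion here is \eqref{lil}. Under exponential moments, the limit law for dyadic intervals is implicit in the proof of \cite[Theorem 1]{BKNSW}; compare also \cite{Mal,Wong}.

The proof of Theorem \ref{th:test} does not use the tail asymptotics of $Y_\beta$, on which \cite{BKNSW} relies. It rests on two facts. A cascade killed below a barrier is square integrable, whatever the law of $\xi$. And the moments we need are all bounded by one time reversal inequality, Lemma \ref{le:key}, which takes the place of local limit theorems.

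\section{Random walk estimates and the critical measure}\label{se:prelim}

Constants $C,c>0$ may depend on the law of $\xi$, on $\beta$, and on the parameter $\kappa$ of Section \ref{se:test}. Under $\Prob_x$ the walk $S$ starts from $x$. We write $\uS_k=\min_{0\le j\le k}S_j$ and $H=S_\tau$.

We use the following classical facts; see \cite{Feller,Tanaka}. The walk $S$ oscillates. The function $R$ is nondecreasing, unbounded and subadditive on $[0,\infty)$, and $R(x)=\E R(x+S_1)$ for $x\ge0$. In particular $R(x)\le C(1+x)$, and $R(x+b)/R(x)\to1$ as $x\to\infty$ for each $b$.

\begin{lemma}\label{le:rw}
For all $x,z,K\ge0$ and $t\in\N_0$ the following hold.
\begin{enumerate}
\item[(a)] $\sum_{k\ge0}\Prob_x(\uS_k\ge0,\ S_k\in[z,z+1])\le C(1+z)$, and the same holds for the walk $-S$.
\item[(b)] If $T=\min\{k\ge1:S_k\ge z\}$, then $\Prob(S_T>z+K)\le Ce^{-K}$. Also $\Prob(H>K\mid\tau>t)\le Ce^{-K}$.
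\item[(c)] $\Prob(\max_{j\le t}S_j\le z)\le Ce^{z/4}a(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $U^-$ and $U^+$ be the renewal measures of the absolute strict descending and the weak ascending ladder heights. Split the path at the first time it attains its minimum and use duality. The sum becomes $\int_{[0,x]}U^+([z,z+1]-x+w)\,U^-(dw)$. The integrand is bounded and vanishes for $w<x-z-1$, and $U^-([x-z-1,x])\le C(1+z)$. This argument applies equally to $-S$.

(b) Since $\Prob(S_1>s)\le2e^{-s}$, part (a) gives
\[
\Prob(S_T>z+K)\le2e^{-K}\sum_{k\ge0}\E\Big[e^{-(z-S_k)};\ \max_{j\le k}S_j\le z\Big]\le Ce^{-K}.
\]
The second claim follows by the Markov property at time $t$.

(c) Let $p(z)>0$ be the probability that $S$ enters $(-\infty,-z)$ before time $\tau$. The strong Markov property gives $a(t)\ge p(z)\Prob(\max_{j\le t}S_j\le z)$, and also
\[
p(z+1)\ge p(z)\,\Prob\big(S\text{ enters }(-\infty,-1]\text{ before }(z,\infty)\big).
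\]
The last probability tends to $1$ as $z\to\infty$, because $S$ oscillates. Hence $p(z)\ge ce^{-z/4}$.
\end{proof}

\begin{lemma}\label{le:key}
For $x,z\ge0$, $b\in\R$ and $t\in\N_0$,
\[
\sum_{k\ge t}\Prob_x\Big(\uS_k\ge0,\ \min_{k-t\le j\le k}S_j\ge b,\ S_k-b\in[z,z+1)\Big)\le C(1+x)e^{z/4}a(t).
\]
\end{lemma}

\begin{proof}
Put $d=b+z+1$. For fixed $k$, the sequence $S^*_j=S_k-S_{k-j}$, $0\le j\le k$, is a copy of the walk started from $0$. On the event in question, $S^*_j\le z+1$ for $j\le t$, $S_j^*\le d$ for $j\le k$, and $d-S_k^*\in[x,x+1]$. So the sum is at most
\[
\sum_{k\ge t}\Prob\Big(\max_{j\le t}S_j\le z+1,\ \max_{j\le k}S_j\le d,\ d-S_k\in[x,x+1]\Big).
\]
Condition at time $t$, apply Lemma \ref{le:rw}(a) to $d-S$, and then use Lemma \ref{le:rw}(c).
\end{proof}

\begin{lemma}\label{le:tau}
For $\gamma>0$ we have $\E\tau^\gamma<\infty$ if and only if $\int_0^1\tp(s)^{-\gamma}ds<\infty$. This holds for every $\gamma<1/2$. If $\tp(1-\theta)$ is regularly varying as $\theta\downarrow0$ with index $\alpha\in(1,2]$, then $a$ is regularly varying with index $-1/\alpha$. If $\sigma^2<\infty$, then $a(n)\asymp n^{-1/2}$.
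\end{lemma}

\begin{proof}
Let $\psi(\theta)=\log\E e^{\theta S_1}=\tp(1-\theta)\log2$. As $\theta\downarrow0$ we have $\psi(\theta)=o(\theta)$ and $\psi(\theta)/\theta^2\to\sigma^2/2\in(0,\infty]$. For $0<\theta<1$ the walk tilted by $e^{\theta S_1}$ drifts to $+\infty$, so $\E e^{\theta H-\psi(\theta)\tau}=1$. By Lemma \ref{le:rw}(b) and dominated convergence,
\[
1-\E e^{-\psi(\theta)\tau}=\E\big[(e^{\theta H}-1)e^{-\psi(\theta)\tau}\big]\sim\theta\,\E H ,\qquad 0<\E H<\infty .
\]
That is, $1-\E e^{-q\tau}\sim\psi^{-1}(q)\,\E H$ as $q\downarrow0$. The claims about $a$ follow from Karamata's Tauberian theorem.

For $\gamma<1$, the moment $\E\tau^\gamma$ is a multiple of $\int_0^\infty(1-\E e^{-q\tau})q^{-1-\gamma}dq$. By Fubini's theorem this is finite exactly when $\int_0^1\psi(\theta)^{-\gamma}d\theta$ is finite. For $\gamma\ge1$ both quantities in the statement are infinite, since $\psi(\theta)=o(\theta)$.
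\end{proof}

We now turn to the tree. Under $\Prob_x$ we set $V(u)=x-X_u$ and build the measures from $-V$ instead of $X$. This only multiplies $\mu_\beta$ by $e^{-\beta x}$. The many-to-one formula reads
\begin{equation}\label{mto}
\E_x\sum_{|u|=k}F(V(u_0),\dots,V(u_k))=\E_x\big[e^{S_k-x}F(S_0,\dots,S_k)\big].
\end{equation}
Applied to the first passage below $0$, it gives
\begin{equation}\label{globalmin}
\Prob_x(V(u)<0\text{ for some }u)\le e^{-x}.
\end{equation}

We shall use the following variance bound several times. Let $w(u),\Lambda(u)\ge0$ be integrable functions of $(V(u_j))_{j\le|u|}$ such that
\[
\Lambda(u)=w(u)+\E[\Lambda(u0)+\Lambda(u1)\mid\F_{|u|}].
\]
Then $\mathcal M_n=\sum_{|u|<n}w(u)+\sum_{|u|=n}\Lambda(u)$ is a martingale. Given $\F_k$, the variables $\Lambda(u)$ with $|u|=k+1$ are independent. Therefore
\begin{equation}\label{var}
\E(\mathcal M_m-\mathcal M_n)^2\le\sum_{n<|u|\le m}\E\Lambda(u)^2 .
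\end{equation}

For $b\le V(u)$, let $\mathcal T_u^b$ be the set of $v\ge u$ such that $V\ge b$ on the path from $u$ to $v$. The sums
\[
Z^b_{u,m}=\sum_{v\in\mathcal T_u^b,\,|v|=m}R(V(v)-b)e^{-V(v)},\qquad m\ge|u|,
\]
form a nonnegative martingale. Call its limit $Z_u^b$. By \eqref{var}, \eqref{mto} and Lemma \ref{le:rw}(a), the martingale is bounded in $L^2$, and
\begin{equation}\label{L2}
\E\big[(Z_u^b)^2\mid\F_{|u|}\big]\le\E\Big[\sum_{v\in\mathcal T_u^b}R(V(v)-b)^2e^{-2V(v)}\Bigm|\F_{|u|}\Big]\le Ce^{-V(u)-b}.
\end{equation}

The second inequality in \eqref{L2}, together with \eqref{globalmin} as $x\to\infty$, shows that $\sum_ve^{-2V(v)}<\infty$ almost surely. Hence $\min_{|v|=m}V(v)\to\infty$. Since $R(s+b)\sim R(s)$, the limit defining $\mu_1(I_u)$ exists, \eqref{scaling} holds, and
\begin{equation}\label{Zmu}
Z^b_u\le\mu_1(I_u),\quad\text{with equality if }V(v)\ge b\text{ for all }v\ge u .
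\end{equation}
The number $\Prob(Y_1=0)$ is less than $1$ by the $L^2$ bound, and it equals its own square by \eqref{scaling}. So it is $0$.

Finally, take $Z=Z^{-s}_\emptyset$ under $\Prob=\Prob_0$, where $s\ge0$. Then $\E Z=R(s)$, $\E Z^2\le Ce^s$ and $\Prob(Z\ne Y_1)\le e^{-s}$. As $Z\wedge e^s\ge Z-e^{-s}Z^2$, we obtain
\begin{equation}\label{trunc}
R(s)-C\le\E[Y_1\wedge e^s]\le R(s)+1 .
\end{equation}
In particular $\E Y_1^q<\infty$ for $0<q<1$. By \eqref{scaling}, the mass of the $n$-th interval along a fixed branch tends to $0$, so dyadic endpoints carry no mass.

\section{Proofs of Theorem \ref{th:test} and Corollary \ref{co:explicit}}\label{se:test}

Put $M_{\beta,n}=\max_{|u|=n}\mu_\beta(I_u)$ and $M_n=M_{1,n}$. Since $M_{\beta,n}\le\omega_\beta(2^{-n})\le2M_{\beta,n}$, it suffices to treat $M_{\beta,n}$.

\subsection{Barrier estimates}
For a nondecreasing $f:\N_0\to[0,\infty)$ put $J(f)=\E e^{f(\tau)}$. We call $f$ \emph{$\kappa$-regular} if $f(2n+1)\le f(n)+\kappa$ for all $n$. In that case
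\begin{equation}\label{reg}
f(j)\ge f(k)-\kappa\quad\text{whenever }j\ge k/2 .
\end{equation}
For integers $y\ge0$ let $\ell_y=\min\{n:f(n)\ge y\}$ and $t_y=\lfloor\ell_y/2\rfloor$. Sums over $y$ are restricted to $\ell_y<\infty$. By \eqref{reg}, $\tau>t_y$ implies $y\le f(\tau)+\kappa$. Hence
\begin{equation}\label{sumy}
\sum_ye^ya(t_y)\le2e^\kappa J(f).
\end{equation}

A vertex $u$ is \emph{good} (for $f$) if $V(u_j)\ge f(j)$ for all $j\le|u|$. Let $\Bcal$ be the event that every vertex is good. For $x\ge f(n)$ define
\[
\Psi(n,x)=\sum_{k\ge0}\E_x\Big[e^{f(n+k)}e^{-(S_k-f(n+k))/2};\ S_j\ge f(n+j)\text{ for all }j\le k\Big].
\]

\begin{proposition}\label{pr:barrier}
Let $f$ be $\kappa$-regular and $x\ge f(0)$. Then
\begin{gather}
\Prob_x(\Bcal^c)\le C(1+x)e^{-x}J(f),\label{b1}\\
\E_x\sum_{|u|=m,\ u\text{ good}}\big(Z_u^{f(m)}\big)^2\le C(1+x)e^{-x}e^{-f(m)}a(\lfloor m/2\rfloor)\quad(m\ge0).\label{b2}
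\end{gather}
Moreover, for $n\ge0$ and $x\ge f(n)$,
\begin{equation}\label{b3}
\Psi(n,x)\le C(1+x-f(n))\big(e^{f(n)}+J(f)\big).
\end{equation}
\end{proposition}

\begin{proof}
On $\Bcal^c$ there is a vertex $u$ which is not good but whose parent is good. The case $V(u)<0$ is covered by \eqref{globalmin}. Otherwise put $k=|u|$ and $y=\lfloor V(u)\rfloor\ge0$. Then $f(k)>y$, so $k\ge\ell_y$. By \eqref{reg}, $V(u_j)\ge y-\kappa$ for $k-t_y\le j\le k$. By \eqref{mto} and Lemma \ref{le:key} with $b=y-\kappa$ and $z=\kappa$, the expected number of such $u$ with a given $y$ is at most $C(1+x)e^{y-x}a(t_y)$. Summing with \eqref{sumy} gives \eqref{b1}.

By \eqref{L2} and \eqref{mto}, the left side of \eqref{b2} is at most
\[
e^{-x}\sum_{k\ge m}\E_x\big[R(S_k-f(m))^2e^{-S_k};\ S_j\ge f(j\wedge m)\text{ for all }j\le k\big].
\]
With $t=\lfloor m/2\rfloor$, these paths satisfy $S_j\ge f(m)-\kappa$ for $k-t\le j\le k$. Split according to $i=\lfloor S_k-f(m)\rfloor$ and apply Lemma \ref{le:key} with $z=i+\kappa$. As $\sum_i(1+i)^2e^{-3i/4}<\infty$, we get \eqref{b2}.

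In the terms of $\Psi(n,x)$ with $k<n$ we have $f(n)\le f(n+k)\le f(n)+\kappa$. By Lemma \ref{le:rw}(a) these terms contribute at most $Ce^{f(n)}$. Group the remaining terms according to $y=\lfloor f(n+k)\rfloor$ and $i=\lfloor S_k-y\rfloor\ge0$. The integrand is then at most $Ce^{y-i/2}$. Also $t_y\le(n+k)/2\le k$, and $S_j\ge y-\kappa$ for $k-t_y\le j\le k$ by \eqref{reg}. Lemma \ref{le:key}, applied to $S-f(n)$, bounds the contribution of $(y,i)$ by $C(1+x-f(n))e^{y-i/4}a(t_y)$. Now use \eqref{sumy}.
\end{proof}

From now on $h$ is as in Theorem \ref{th:test} and $f=\log(h(0)/h)$. The doubling hypothesis is used only through the following lemma.

\begin{lemma}\label{le:major}
There is $\kappa>0$ with the following property. If $g_0=(f-\lambda)_+\wedge s$, where $\lambda\ge0$ and $0\le s\le\infty$, and if $J(g_0)<\infty$, then there is a $\kappa$-regular $g\ge g_0$ with $J(g)\le2J(g_0)$.
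\end{lemma}

\begin{proof}
If $h$ is doubling, then $f$ is $\kappa$-regular for some $\kappa$. So is $g_0$, and we take $g=g_0$.

If $a$ is doubling, there is $A\ge1$ with $\Prob(2\tau+1>t)\le Aa(t)$ for all $t$. Hence $\E F(2\tau+1)\le A\,\E F(\tau)$ for every nondecreasing $F\ge0$. Take $\kappa=\log(2A)$ and
\[
g(n)=\sup_{i\ge0}\big\{g_0(2^i(n+1)-1)-i\kappa\big\}.
\]
Then $g\ge g_0$, $g(2n+1)\le g(n)+\kappa$, and $J(g)\le\sum_ie^{-i\kappa}A^iJ(g_0)=2J(g_0)$. As $\tau$ is unbounded and $g$ is nondecreasing, $g$ is finite.
\end{proof}

\subsection{The convergent case}
Suppose that $J(f)<\infty$. Enlarging $f$ only strengthens the conclusion, so by Lemma \ref{le:major} we may assume that $f$ is regular. We may also assume that $f$ is unbounded: otherwise add $\frac14\log(1+n)$ and use Lemma \ref{le:tau}. We shall show that, for each $x\ge f(0)$,
\begin{equation}\label{goal}
e^{\beta f(n)}2^{n\tp(\beta)}M_{\beta,n}\to0\qquad\Prob_x\text{-almost surely on }\Bcal .
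\end{equation}
This suffices, because the probability of the convergence in \eqref{goal} does not depend on $x$, while $\Prob_x(\Bcal)\to1$ as $x\to\infty$ by \eqref{b1}.

Let first $\beta=1$. On $\Bcal$ we have $\mu_1(I_u)=Z_u^{f(|u|)}$ by \eqref{Zmu}. So \eqref{b2} and \eqref{sumy} give
\[
\E_x\Big[\ind_\Bcal\sum_ye^{2y}M_{\ell_y}^2\Big]\le C(1+x)e^{-x}\sum_ye^ya(t_y)<\infty .
\]
For $y=\lfloor f(n)\rfloor$ we have $n\ge\ell_y$, and thus $e^{f(n)}M_n\le e^{y+1}M_{\ell_y}$. This proves \eqref{goal}.

For $\beta<1$ we run the moment recursion of \cite{KP} with the barrier. Put $\eta=2^{-\tp(\beta)}<1$, $p=2/\beta$, and
\[
\nu_m(u)=\eta^{m-|u|}\sum_{v\ge u,\ |v|=m,\ v\text{ good}}e^{-\beta V(v)}\qquad(|u|\le m).
\]
These variables are bounded. For $|u|<m$ we have $\nu_m(u)=\eta\nu_m(u0)+\eta\nu_m(u1)$. Given $\F_{|u|}$, the two terms are independent, and each has mean at most $e^{-\beta V(u)}\ind_{\{u\text{ good}\}}$. Use the inequality $(s+t)^p\le s^p+t^p+C(s^{p-1}t+st^{p-1})$, and then Young's inequality on the mixed terms. Since $\eta^p<\eta$, this yields
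\[
\E_x\nu_m(u)^p\le\eta\,\E_x\big[\nu_m(u0)^p+\nu_m(u1)^p\big]+C\,\E_x\big[e^{-2V(u)};\ u\text{ good}\big].
\]
Iterating,
\[
\E_x\nu_m(u)^p\le C\sum_{v\ge u}\eta^{|v|-|u|}\,\E_x\big[e^{-2V(v)};\ v\text{ good}\big].
\]
On $\Bcal$ we have $\nu_m(u)\to2^{|u|\tp(\beta)}\mu_\beta(I_u)$ as $m\to\infty$. By Fatou's lemma, the monotonicity of $f$, \eqref{mto} and \eqref{b3},
\begin{align*}
\E_x\Big[\ind_\Bcal\sum_u\big(e^{\beta f(|u|)}2^{|u|\tp(\beta)}\mu_\beta(I_u)\big)^p\Big]
&\le C\,\E_x\sum_{v\text{ good}}e^{2f(|v|)-2V(v)}\\
&\le Ce^{-x}\Psi(0,x)<\infty .
\end{align*}
This proves \eqref{goal} for $\beta<1$.

\subsection{The divergent case}
Suppose that $J(f)=\infty$, and let $\lambda>0$. By continuity we can choose $s<\infty$ so that $g_0=(f-\lambda)_+\wedge s$ has $J(g_0)=2$. Let $g\ge g_0$ be $\kappa$-regular with $J(g)\le4$. In this subsection ``good'' and $\Psi$ refer to $g$, and \emph{no constant depends on $\lambda$}. Since $g(0)\le\log4$,
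\[
g(n)\le\bar g(n):=\log4+\kappa+\kappa\log_2(n+1).
\]

Let $(T_i,H_i)_{i\ge0}$ be the weak ascending ladder epochs and heights of $S$ started from $0$. Their increments are independent copies of $(\tau,H)$. We have $\E\log\tau<\infty$ by Lemma \ref{le:tau}, so $\log T_i=o(i)$ almost surely. On the other hand $H_i/i\to\E H>0$. We can therefore fix $x$ such that
\begin{equation}\label{choicex}
\Prob\big(x+H_l\ge\bar g(T_l)+\kappa\text{ for all }l\ge0\big)\ge\tfrac34 .
\end{equation}
In particular $x\ge g(0)+\kappa$. Fix also $K\ge\log16$ such that both probabilities in Lemma \ref{le:rw}(b) are at most $1/4$. Call $u$ \emph{low} if
\[
u\text{ is good},\qquad g_0(|u|)>0,\qquad V(u)\le g_0(|u|)+x+3K ,
\]
and let $N$ be the number of low vertices.

\smallskip
\emph{First moment.} Following Tanaka \cite{Tanaka}, reverse the order of the steps of $S$ within each of its first $i+1$ ladder blocks. The new path passes through the points $(T_l,H_l)$ and lies strictly above $H_l$ on $(T_{l-1},T_l)$. For fixed block lengths this operation preserves the measure. The block lengths can be recovered from the new path, because $T_1,\dots,T_{i+1}$ are the positive times at which it is no higher than all its later values. Since $g$ is nondecreasing, \eqref{mto} gives
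\[
\E_xN\ge\sum_{i\ge0}\E\big[e^{H_{i+1}};\,A_i\big],
\]
where $A_i$ is the event that $x+H_l\ge g(T_l)$ for all $l\le i+1$, $g_0(T_{i+1})>0$, and $H_{i+1}\le g_0(T_{i+1})+3K$.

Let $(\tau',H')=(T_{i+1}-T_i,H_{i+1}-H_i)$. We claim that $A_i$ occurs if both of the following hold:
\begin{enumerate}
\item[(I)] $g_0(\tau')>0$, $\ g(\tau')\le g_0(\tau')+K$, and $H'\le K$;
\item[(II)] $x+H_l\ge\bar g(T_l)+\kappa$ for all $l\le i$, and $g(\tau')\le H_i\le g(\tau')+K$.
\end{enumerate}
Indeed, \eqref{reg} then gives $g(T_{i+1})\le\max\{g(T_i),g(\tau')\}+\kappa\le x+H_i$, and we also have $g_0(\tau')\le H_{i+1}\le g_0(\tau')+3K$.

For each fixed value of $\tau'$, the sum over $i$ of the probabilities of (II) is at least $\frac34-\frac14$, by \eqref{choicex} and Lemma \ref{le:rw}(b). Next, the function $e^{g_0}\ind_{\{g_0>0\}}$ is nondecreasing, and $\Prob(H\le K\mid\tau>t)\ge\frac34$ for every $t$. Hence
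\[
\E\big[e^{g_0(\tau')};\,\text{(I)}\big]\ge\tfrac34\,\E\big[e^{g_0(\tau)};\,g_0(\tau)>0\big]-e^{-K}J(g)\ge\tfrac34-\tfrac14 .
\]
Since $(\tau',H')$ is independent of the first $i$ blocks, $\E_xN\ge1/4$.

\smallskip
\emph{Second moment.} Put $d(u)=V(u)-g(|u|)$ and $w(u)=e^{-3d(u)/2}\ind_{\{u\text{ good}\}}$. Then $N\le CN'$, where $N'=\sum_uw(u)$. By \eqref{mto} and \eqref{b3}, for good $u$,
\[
\Lambda(u):=\E_x\Big[\sum_{v\ge u}w(v)\Bigm|\F_{|u|}\Big]=e^{-V(u)}\Psi(|u|,V(u))\le C(1+d(u))e^{-d(u)},
\]
and $\Lambda(u)=0$ otherwise. So $\Lambda(u)^2\le Cw(u)$, and \eqref{var} gives
\[
\E_x(N')^2\le\sum_u\E_x\Lambda(u)^2\le C\,\E_xN'=C\Lambda(\emptyset)\le C .
\]
By the Cauchy--Schwarz inequality, $\Prob_x(N\ge1)\ge c$.

\smallskip
\emph{Conclusion.} A low vertex satisfies $X_u\ge\lambda-f(|u|)-3K$. On $\{N\ge1\}$, take the first low vertex $u$ in breadth-first order. Then $Y_\beta^{(u)}$ is a copy of $Y_\beta$ independent of this choice. Pick $\delta>0$ with $\Prob(Y_\beta>\delta)\ge1/2$. By \eqref{scaling},
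\[
\Prob\Big(\sup_ne^{\beta f(n)}2^{n\tp(\beta)}M_{\beta,n}\ge\delta e^{\beta(\lambda-3K)}\Big)\ge c/2 .
\]
Letting $\lambda\to\infty$, we see that the supremum is infinite with positive probability. Changing finitely many $\xi_u$ multiplies $\mu_\beta$ by a density bounded away from $0$ and $\infty$. So this is a tail event, and it has probability one. Theorem \ref{th:test} is proved. \qed

\begin{proof}[Proof of Corollary \ref{co:explicit}]
For (1), apply Theorem \ref{th:test} with $h(n)=(1+n)^{-\gamma}$, and use Lemma \ref{le:tau}. For (2), Lemma \ref{le:tau} shows that $a$ is doubling and that $a(t)\asymp\sum_{n>t}n^{-3/2}$. Summation by parts turns $\E[1/h(\tau)]<\infty$ into the stated condition.
\end{proof}

\section{Proof of Theorem \ref{th:lil}}

In this section the assumptions of Theorem \ref{th:lil} are in force. We begin with the tail of $Y_1$. The next lemma is known under stronger assumptions \cite{Bu,Mad}; the weakest that we know of is $\E\,\xi_+^3e^\xi<\infty$, in \cite{BIM}. Reducing it to a Poisson equation for $S$ is an idea of Durrett and Liggett \cite{DL}.

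\begin{lemma}\label{le:tail}
We have $t\,\Prob(Y_1>t)\to1$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Put $\varrho(x)=e^x\Prob(Y_1>e^x)$ and $G(x)=\int_{-\infty}^x\varrho=\E[Y_1\wedge e^x]$. Write $Y_1=A_0+A_1$ with the independent variables $A_i=e^{\xi_i}Y_1^{(i)}$. Then
\[
\Delta(x):=\E G(x+S_1)-G(x)=\E\big[A_0\wedge e^x+A_1\wedge e^x-(A_0+A_1)\wedge e^x\big]\ge0 .
\]
The integrand is at most $A_0\wedge A_1\wedge e^x$, and it vanishes if $A_0+A_1\le e^x$. So $\Delta(x)\le e^x$. Since $\E A_0^{3/4}<\infty$, also
\[
\Delta(x)\le2\,\Prob(A_0>e^x/2)\,\E[A_1\wedge e^x]\le Ce^{-x/2}.
\]
Thus $\Delta$ is integrable.

Apply Taylor's formula to $x\mapsto\int_{-\infty}^xG$ and use $\E S_1=0$. This gives
\[
\int_{-\infty}^x\Delta=\int_\R\varrho(x+y)\chi(y)\,dy,\qquad
\chi(y)=\begin{cases}\E(S_1-y)_+,&y>0,\\ \E(y-S_1)_+,&y<0.\end{cases}
\]
The left side is bounded and converges as $x\to\infty$. Since $e^{-x}\varrho(x)$ is nonincreasing, $\varrho(x)\int_{-\infty}^0e^y\chi(y)\,dy\le\int_\R\Delta$, so $\varrho$ is bounded.

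The kernel $\chi$ has integral $\sigma^2/2$. Its Fourier transform at $t\ne0$ is $(1-\E e^{itS_1})/t^2$, which is nonzero because $S_1$ is nonarithmetic. By Wiener's Tauberian theorem \cite[Chapter 9]{Rudin}, there is a constant $d$ such that $\delta^{-1}\int_x^{x+\delta}\varrho\to d$ for every $\delta>0$. The monotonicity of $e^{-x}\varrho(x)$ then gives $\varrho(x)\to d$. Finally $G(x)\sim x$ by \eqref{trunc}, so $d=1$.
\end{proof}

Write $q_m(z)=\Prob_z(\uS_m\ge0)$. We need three estimates for centered walks with finite variance, found in \cite[Section 2.2]{Hu}. For $x,z\ge0$ and $m\ge1$,
\begin{gather}
q_m(z)\le C(1+z)m^{-1/2},\label{h1}\\
\Prob_x(\uS_m\ge0,\ S_m\in[z,z+1])\le C(1+x)(1+z)m^{-3/2},\label{h2}\\
|q_m(z)-r_mR(z)|\le C(1+z)^2/m,\quad\text{where }r_m=q_m(0)/R(0)\sim c_*m^{-1/2}.\label{h3}
\end{gather}

The next proof contains a quantitative form of the theorem of \cite{AS}. A similar variance computation for Gaussian chaos appears in \cite{CCFG}. We write $\|\mu_1\|$ for the total mass under $\Prob_x$.

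\begin{lemma}\label{le:cond}
Let $(n_j)$ be integers with $\sum_jn_j^{-1/16}<\infty$, and let $\varepsilon_j\ge n_j^{-3/4}$. Then $\Prob_x$-almost surely, for any fixed $x$,
\[
\Prob_x(M_{n_j}\le\varepsilon_j\mid\F_{n_j})=\exp\Big(-(1+o(1))\frac{c_*\|\mu_1\|}{\varepsilon_j\sqrt{n_j}}\Big).
\]
\end{lemma}

\begin{proof}
By \eqref{scaling}, the left side equals $\prod_{|u|=n_j}\big(1-\Prob(Y_1>\varepsilon_je^{V(u)})\big)$. In view of Lemma \ref{le:tail}, it suffices to show that almost surely
\begin{equation}\label{two}
\sqrt{n_j}\sum_{|u|=n_j}e^{-V(u)}\to c_*\|\mu_1\|,\qquad \min_{|u|=n_j}V(u)\ge\tfrac78\log n_j\ \text{ eventually}.
\end{equation}
The probability of \eqref{two} does not depend on $x$, provided that we prove the second claim with $\log n_j$ in place of $\frac78\log n_j$. By \eqref{globalmin} we may therefore take $x$ large and work on the event that $V\ge0$ everywhere. Constants in this proof may depend on $x$.

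By \eqref{mto} and \eqref{h2}, the expected number of $u\in\mathcal T^0_\emptyset$ with $|u|=n$ and $V(u)\le\log n$ is at most $Cn^{-1/2}\log n$. The Borel--Cantelli lemma gives the second claim.

Let $W_n=\sum_{u\in\mathcal T_\emptyset^0,|u|=n}e^{-V(u)}$ and $k=\lfloor n^{1/4}\rfloor$. Apply \eqref{var} up to generation $n$ with $w=0$ and $\Lambda(u)=e^{-V(u)}q_{n-|u|}(V(u))\ind_{\{u\in\mathcal T^0_\emptyset\}}$. By \eqref{mto}, \eqref{h1} and \eqref{h2},
\[
\E_x\big(W_n-\E_x[W_n\mid\F_k]\big)^2\le C\sum_{l=k+1}^n\frac{l^{-3/2}}{n-l+1}\le Cn^{-9/8}.
\]
By \eqref{h3} and \eqref{mto},
\[
\E_x\big|\E_x[W_n\mid\F_k]-r_{n-k}Z^0_{\emptyset,k}\big|\le Cn^{-1}\E_x(1+|S_k|)^2\le Cn^{-3/4}.
\]
Hence $\sqrt n\,\E_x|W_n-r_{n-k}Z^0_{\emptyset,k}|\le Cn^{-1/16}$, which is summable along $(n_j)$. On our event $Z^0_{\emptyset,k}\to\|\mu_1\|$, and the first claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lil}]
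We first prove both statements with $M_n$ in place of $\omega_1(2^{-n})$.

\smallskip
\emph{The limit law.} Every sequence of integers tending to infinity has a subsequence to which Lemma \ref{le:cond} applies. Hence $\E[U;\sqrt nM_n\le s]\to\E[Ue^{-c_*Y_1/s}]$ for every bounded $U$ measurable with respect to some $\F_k$. By approximation this holds for every bounded $U$. So $(\sqrt nM_n,Y_1)$ converges in law to $(c_*Y_1/\mathbf e,Y_1)$, where $\mathbf e$ is an independent standard exponential variable.

\smallskip
\emph{The lower bound in \eqref{lil}.} Fix rationals $s,\delta>0$. For a given sequence $(n_j)$ put
\[
\varepsilon_j=\frac{s}{\sqrt{n_j}\,\log\log n_j},\qquad E_j=\{M_{n_j}\le\varepsilon_j\},\qquad p_j=\Prob_x(E_j\mid\F_{n_j}).
\]
Take $x=0$ and $n_j=\lceil(1+\delta)^j\rceil$. By Lemma \ref{le:cond}, $p_j=j^{-c_*Y_1/s+o(1)}$, which is summable on $\{c_*Y_1>s\}$. For every $L$,
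\[
\E\sum_j\ind_{E_j}\ind_{\{\sum_{i\le j}p_i\le L\}}\le L .
\]
So almost surely on $\{c_*Y_1>s\}$ only finitely many $E_j$ occur. As $M_n$ is nonincreasing, there $\liminf\sqrt n(\log\log n)M_n\ge s/\sqrt{1+\delta}$. Since $s$ and $\delta$ are arbitrary, the lower limit is at least $c_*Y_1$.

\smallskip
\emph{The upper bound in \eqref{lil}.} Now take $n_j=\lceil\exp(j^{1+\delta})\rceil$. By Lemma \ref{le:cond}, $\sum_jp_j=\infty$ almost surely on $\Omega_s=\{(1+\delta)c_*\|\mu_1\|<s\}$. We shall replace $E_j$ by an event in $\F_{n_{j+1}}$.

The barrier $f(n)=1+\frac12\log(n+100)-2\log\log(n+100)$ is regular, and $J(f)<\infty$ by Lemma \ref{le:tau}. Let $x\ge f(0)$. For $|u|=n_j$ and $m=n_{j+1}$ put
\[
\tilde\mu(u)=\sum_{v\ge u,\ |v|=m,\ v\text{ good}}Z_v^{f(m)},\qquad\hat\mu(u)=\E_x[\tilde\mu(u)\mid\F_m].
\]
By \eqref{Zmu}, $\tilde\mu(u)\le\mu_1(I_u)$, with equality on $\Bcal$. Conditional independence and \eqref{b2} give
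\[
\E_x\sum_{|u|=n_j}\big(\tilde\mu(u)-\hat\mu(u)\big)^2\le C(\log m)^2/m .
\]
Let $F_j$ be the event that $|\tilde\mu(u)-\hat\mu(u)|>\delta\varepsilon_j$ for some $u$ with $|u|=n_j$. Since $n_j/n_{j+1}\le2e^{-j^\delta}$, Chebyshev's inequality shows that $\sum_j\Prob_x(F_j)<\infty$.

The event $E_j'=\{\max_{|u|=n_j}\hat\mu(u)\le(1+\delta)\varepsilon_j\}$ belongs to $\F_{n_{j+1}}$, and $E_j\subset E_j'\cup F_j$. Hence $\sum_j\Prob_x(E_j'\mid\F_{n_j})=\infty$ almost surely on $\Omega_s$. By L\'evy's conditional Borel--Cantelli lemma, infinitely many $E'_j$ occur there. Only finitely many $F_j$ occur, so on $\Omega_s\cap\Bcal$ we have $M_{n_j}\le(1+2\delta)\varepsilon_j$ infinitely often.

It follows that $\liminf\sqrt n(\log\log n)M_n\le c_*\|\mu_1\|$ almost surely on $\Bcal$. The probability of this inequality does not depend on $x$, so it equals one by \eqref{b1}.

\smallskip
\emph{General intervals.} Fix $\delta\in(0,1)$ and put $n'=\lfloor(1-\delta)n\rfloor$. An interval of length at most $2^{-n}$ either lies in a dyadic interval of level $n'$, or is covered by the two intervals of level $n$ adjacent to some point $k2^{-n'}$. There are at most $2^{n'+1}$ intervals of level $n$ adjacent to such points. Let $M_n'$ be the largest of their masses.

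Choose $q\in(0,1)$ with $\tp(q)<\delta$. By \eqref{scaling},
\[
\E(M_n')^q\le2^{n'+1}2^{n(\tp(q)-1)}\E Y_1^q\le C2^{-n(\delta-\tp(q))}.
\]
So $M_n'$ decays exponentially almost surely. As $M_n\le\omega_1(2^{-n})\le M_{n'}+2M_n'$, both statements pass to $\omega_1$ on letting $\delta\downarrow0$.
\end{proof}

\section{Complement on the doubling condition}

We finish by showing that Theorem \ref{th:test} becomes false if its doubling hypothesis is deleted.

\begin{proposition}
There are a variable $\xi$ satisfying \eqref{norm} and a nonincreasing $h$ with $\E[1/h(\tau)]<\infty$ such that, for each $0<\beta\le1$, the upper limit in Theorem \ref{th:test} is almost surely infinite.
\end{proposition}

\begin{proof}
Given $x_1,x_2,\ldots\in[10,\infty]$, let $S_1$ have mass $c$ at $1$, mass $c2^{-i}/x_i$ at each finite $-x_i$, and the remaining mass at $0$. Here $c\in(\frac12,\frac23)$ is determined by $\E e^{S_1}=2$. Define $\xi$ by $\Prob(-\xi\in dy)=\frac12e^y\Prob(S_1\in dy)$. If all the $x_i$ are finite, then $\E S_1=0$ and \eqref{norm} holds. We choose them inductively, starting from $x_1=10$.

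Given $x_1,\dots,x_k$, consider the provisional law with $x_i=\infty$ for $i>k$. Its step is bounded, has positive mean, and takes negative values. Hence $a(n)\le e^{-nI}$, where $I=-\log\min_{\theta\ge0}\E e^{-\theta S_1}\in(0,\infty)$. By the Hammersley--Kingman--Biggins theorem \cite{Biggins}, almost surely
\[
-\frac1n\max_{|u|=n}X_u\longrightarrow\sup_{t>0}\frac{-\log\E e^{-(t-1)S_1}}{t}.
\]
The quotient is continuous in $t$, nonpositive for $t\le1$, and at most $I/t$ for $t>1$. So the supremum is strictly less than $I$. We can thus find $n_k>n_{k-1}$ (with $n_0=0$) and $\alpha_k>0$ such that
\begin{equation}\label{strict}
\Prob(\tau\ge n_k)<\alpha_k,\qquad\Prob\Big(\max_{|u|=n_k}e^{X_u}\ge k^3\alpha_k\Big)>\tfrac12 .
\end{equation}
These events involve finitely many variables. As $\inf_{i>k}x_i\to\infty$, the laws of $S_1$ and $\xi$ converge in total variation to the provisional ones. So \eqref{strict} persists provided all the later $x_i$ are large enough, and we impose this on all later choices.

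For the final law, put $1/h(n)=1+\sum_{k:\,n_k\le n}(k^2\alpha_k)^{-1}$. Then $\E[1/h(\tau)]\le1+\sum_kk^{-2}<\infty$. Let $\delta>0$ satisfy $\Prob(Y_\beta>\delta)\ge1/2$. By \eqref{strict} and \eqref{scaling}, for each $k$,
\[
\Prob\big(2^{n_k\tp(\beta)}M_{\beta,n_k}\ge\delta k^\beta h(n_k)^\beta\big)\ge\tfrac14 .
\]
The upper limit is therefore infinite with positive probability, and hence almost surely by the zero--one law.
\end{proof}

\end{document}
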